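\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Galois orbits in general position]{Galois orbits in general position:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14N05; Secondary 14J70, 14G15}
\keywords{hypersurface, Galois orbit, finite fields, Stepanov's method}

\begin{abstract}
Let $E/F$ be a separable field extension of degree $\binom{n+d}{n}$, where $|F|>2$. Asgarli, Ghioca and Reichstein showed that some point of $\mathbb{P}^n(E)$ avoids every degree $d$ hypersurface defined over $F$. For finite $F$, both their proof and the shorter one of Asgarli, Love and Yip rest on an explicit Lang--Weil estimate, and hence on the Riemann hypothesis for curves. We give a short, self-contained proof that uses only linear algebra and basic facts about polynomials and fields.
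\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

The forms of degree $d$ in $n+1$ variables over a field $F$ make up a vector space of dimension
\[ m=\binom{n+d}{n}. \]
Vanishing at a point is one linear condition, so $m$ general points of $\mathbb{P}^n$ lie on no common hypersurface of degree $d$. Can such points be taken to form a single Galois orbit? Asgarli, Ghioca and Reichstein \cite[Theorem~1.1]{AGR24} proved that they can.

\begin{theorem}\label{thm:main}
Let $F$ be a field with $|F|>2$, let $n,d\geqslant 1$, and let $E/F$ be a separable field extension of degree $m=\binom{n+d}{n}$. Then some point of $\mathbb{P}^n(E)$ lies on no hypersurface of degree $d$ defined over $F$.
\end{theorem}

We will find the point in the chart $x_0=1$. Call $P\in E^n$ \emph{bad} if it is a zero of a nonzero polynomial of degree $\leqslant d$ in $F[x_1,\ldots,x_n]$. Our task is to show that not every point of $E^n$ is bad.

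The difficult case is that of a finite field. The proof in \cite{AGR24} combines the Cafure--Matera form of the Lang--Weil estimate \cite[Theorem~5.2]{CM06} with Serre's bound, an estimate for the proportion of geometrically reducible hypersurfaces, and a computer check of six cases. Asgarli, Love and Yip \cite[Section~5]{ALY25} shortened it considerably by counting points on irreducible components instead of on whole hypersurfaces. Theirs is the simplest earlier proof known to us. Its main input is still the Cafure--Matera estimate, which in turn depends on Weil's Riemann hypothesis for curves and on a refinement of Kaltofen's effective Bertini theorem \cite{Kal95}.

The proof given here needs none of these results and no computer. Put $Q=|E|$. We cover the bad points by fewer than $\frac34 Q$ irreducible hypersurfaces, each with a nonsingular $E$-point, and show that each has at most $\frac43 Q^{n-1}$ points. The two constants multiply to $1$, and the theorem follows. The simplification comes from the fact that so crude a bound can be proved from scratch, in two short steps, by expanding in power series at the nonsingular point.

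Several of the ideas are borrowed. Counting each component only once is the idea of \cite{ALY25}. Factors defined over extensions of $F$ are counted in \cite[Proposition~2.7]{Poo04} and \cite{AGR24}, where finer inequalities than ours are needed. Lemma~\ref{lem:curve} is Bombieri's version \cite{Bom74} of Stepanov's method, with a count of monomials in place of Riemann--Roch; compare \cite[Section~4]{Tao14}. The reduction to plane sections follows Schmidt \cite{Sch76}, and the irreducibility test in Lemma~\ref{lem:slices} is a stripped-down form of Kaltofen's \cite{Kal95}. The paper \cite{ALY25} also treats $F=\mathbb{F}_2$ and extensions of arbitrary degree, and we do not reprove those generalizations.

Section~\ref{sect:infinite} disposes of infinite fields. In Section~\ref{sect:strategy} we construct the cover and state the bound on the number of points. This bound is proved in Sections~\ref{sect:curves} and~\ref{sect:slices}, and the pieces are put together in Section~\ref{sect:conclusion}.

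\section{Proof of Theorem~\ref{thm:main} over an infinite field}\label{sect:infinite}

We condense the argument of \cite[Section~2]{AGR24}. Let $M_1,\ldots,M_m$ be the monomials of degree $\leqslant d$ in $n$ variables, $b_1,\ldots,b_m$ an $F$-basis of $E$, and $\sigma_1,\ldots,\sigma_m$ the $F$-embeddings of $E$ into $\overline{F}$. If $z_1,\ldots,z_m$ are $n$-tuples of variables, then $\det(M_j(z_i))$ is a nonzero polynomial, because its $m!$ terms involve distinct monomials. The matrix $(\sigma_i(b_k))$ is invertible by separability, so the substitution $z_i=\sum_k\sigma_i(b_k)c_k$ gives a nonzero polynomial in the $n$-tuples $c_1,\ldots,c_m$. As $F$ is infinite, this polynomial is nonzero at some $c_1,\ldots,c_m\in F^n$. For $P=\sum_k b_kc_k\in E^n$ we then have $\det\big(\sigma_i(M_j(P))\big)\neq 0$. Hence $M_1(P),\ldots,M_m(P)$ are linearly independent over $F$, and $P$ is not bad. \qed

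\section{Proof strategy over a finite field}\label{sect:strategy}

In the rest of the paper $F=\mathbb{F}_q$ with $q\geqslant 3$, and $Q=|E|=q^m$. If $n=1$, any generator of $E$ over $F$ proves the theorem. If $d=1$, take $P=(a_1,\ldots,a_n)$, where $1,a_1,\ldots,a_n$ is an $F$-basis of $E$. We therefore assume that $n,d\geqslant 2$.

Put $m_k=\binom{n+k}{n}$. For $k\geqslant1$ we have $m_{k+1}/m_k=1+\frac{n}{k+1}\geqslant\frac{k+1}{k}$, so
\begin{equation}\label{eq:binomial}
\frac{m_k}{k}\leqslant\frac{m}{d}\qquad\text{for } 1\leqslant k\leqslant d.
\end{equation}
Taking $k=1$ gives $m\geqslant 3d\geqslant 2d+2$. Since $3^d\geqslant d^3$, the numbers $A=q^{d+1}$ and $B=q^{m-d-1}$ satisfy
\begin{equation}\label{eq:AB}
Q=AB\qquad\text{and}\qquad A,B\geqslant 3d^3.
\end{equation}

Call $f\in E[x_1,\ldots,x_n]$ \emph{admissible} if it is irreducible over $E$, has degree $\leqslant d$, and has a zero in $E^n$ at which its gradient $\nabla f$ is nonzero.

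\begin{proposition}\label{prop:cover}
There is a set of fewer than $\frac34Q$ admissible polynomials such that every bad point is a zero of one of them.
\end{proposition}

\begin{proof}
Given a bad point $P$, choose a nonzero $g\in F[x_1,\ldots,x_n]$ of least degree with $g(P)=0$. By minimality, $g$ is not a $p$-th power, where $p$ is the characteristic. As $F$ is perfect, some partial derivative of $g$ is nonzero, and by minimality again it does not vanish at $P$. Let $f$ be an irreducible factor of $g$ over $E$ with $f(P)=0$. The product rule gives $\nabla f(P)\neq0$, so $f$ is admissible.

Scale $f$ so that one of its coefficients is $1$, and let $\mathbb{F}_{q^e}$ be the field generated over $F$ by its coefficients. The $e$ conjugates of $f$ under $\Gal(E/F)$ are pairwise non-proportional irreducible factors of $g$. Hence $1\leqslant \deg f\leqslant k$, where $k=\lfloor d/e\rfloor$. By \eqref{eq:binomial} we have $em_k\leqslant m$, so there are $q^{em_k}\leqslant Q$ polynomials of degree $\leqslant k$ over $\mathbb{F}_{q^e}$. Up to scalar multiples, the number of possibilities for $f$ is therefore less than
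\[
\sum_{e\geqslant1}\frac{Q}{q^e-1}\leqslant\sum_{e\geqslant1}\frac{Q}{2\cdot 3^{e-1}}=\frac34\,Q.\qedhere
\]
\end{proof}

For a nonzero polynomial $f$ in $k$ variables over $E$, let $N(f)$ be the number of its zeros in $E^k$. The familiar elementary bound is
\begin{equation}\label{eq:trivial}
N(f)\leqslant (\deg f)\,Q^{k-1};
\end{equation}
see \cite[Theorem~6.13]{LN97}. For admissible polynomials we need to replace the factor $\deg f$ by $\frac43$.

\begin{proposition}\label{prop:count}
If $f$ is admissible, then $N(f)\leqslant\frac43Q^{n-1}$.
\end{proposition}

We first prove a bound of this kind for plane curves, and then apply it to plane sections through a nonsingular zero of $f$.

\section{Bounds for plane curves}\label{sect:curves}

In this section $K$ is a field, $f\in K[t,y]$ is irreducible of degree $\delta$, and $\varphi\in K[[t]]$ is a power series with $f(t,\varphi)=0$. Let $R$ be the domain $K[t,y]/(f)$, and let $R_k\subset R$ be the image of the polynomials of degree $\leqslant k$. For $k\geqslant\delta$, the dimension of $R_k$ is
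\begin{equation}\label{eq:dim}
r_k=\binom{k+2}{2}-\binom{k-\delta+2}{2}=\delta(k+1)-\binom{\delta}{2}.
\end{equation}
For $h\in R$, let $\ord(h)$ be the order of vanishing of the series $h(t,\varphi)$ at $t=0$. We begin with the form of B\'ezout's theorem that we need.

\begin{lemma}\label{lem:bezout}
Let $h\in R_k$ be nonzero. Then $\ord(h)\leqslant\delta k$, and $f$ and $h$ have at most $\delta k$ common zeros in $K^2$.
\end{lemma}

\begin{proof}
For every $j\geqslant\delta$, the subspace $hR_j$ has codimension $r_{j+k}-r_j=\delta k$ in $R_{j+k}$. Hence $\dim R/hR\leqslant\delta k$. If $\ord(h)\geqslant s$, then $R/hR$ maps onto $K[t]/(t^s)$. If there are $s$ common zeros, then $R/hR$ maps onto $K^s$. In either case $s\leqslant\delta k$.
\end{proof}

\begin{lemma}\label{lem:curve}
If $K=E$ and $\delta\leqslant d$, then $N(f)\leqslant\frac54Q$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the largest integers with $\delta a+1\leqslant\frac54A$ and $\delta b+1\leqslant B$. By \eqref{eq:AB}, we have $a,b\geqslant\delta$ and $\binom{\delta}{2}+1\leqslant\frac14d^3\leqslant\frac1{12}\min(A,B)$. So \eqref{eq:dim} gives $r_a\geqslant\frac76A$ and $r_b-1\geqslant\frac{11}{12}B$. Thus $r_a(r_b-1)>AB>\delta Ab$, and therefore
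\begin{equation}\label{eq:pigeonhole}
r_ar_b>r_a+\delta Ab=r_{a+Ab}.
\end{equation}

Nonzero elements of $R$ have finite order by Lemma~\ref{lem:bezout}, so Gaussian elimination yields a basis $h_1,\ldots,h_{r_a}$ of $R_a$ whose orders are distinct. Since $A$ is a power of the characteristic, the map
\[
(R_b)^{r_a}\longrightarrow R_{a+Ab},\qquad (g_i)\longmapsto\sum_i g_i^Ah_i,
\]
is a homomorphism of finite additive groups. By \eqref{eq:pigeonhole}, its kernel contains a nonzero tuple $(g_i)$. Set
\[
H=\sum_i g_ih_i^B\in R_{b+Ba}.
\]
The nonzero terms of this sum have orders $\ord(g_i)+B\ord(h_i)$. These are distinct, because $0\leqslant\ord(g_i)\leqslant\delta b<B$ by Lemma~\ref{lem:bezout}. Hence $H\neq0$. On the other hand, at every zero $P\in E^2$ of $f$ we have
\[
H(P)^A=\sum_i g_i(P)^Ah_i(P)^Q=\sum_i g_i(P)^Ah_i(P)=0.
\]
Lemma~\ref{lem:bezout} now gives $N(f)\leqslant\delta(b+Ba)<B(1+\delta a)\leqslant\frac54Q$.
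\end{proof}

\section{Proof of Proposition~\ref{prop:count}}\label{sect:slices}

Let $f$ be admissible of degree $\delta$. Write $x=(x_1,\ldots,x_{n-1})$ and $y=x_n$. After translating and permuting the coordinates, we may assume that $f$ vanishes at the origin and $\partial f/\partial y$ does not. Solving for $y$ one degree at a time gives $\varphi\in E[[x]]$ with $f(x,\varphi(x))=0$. For an $(n-1)$-tuple $u$ with entries in any field containing $E$, put
\[
f_u(t,y)=f(tu,y)\qquad\text{and}\qquad\varphi_u(t)=\varphi(tu).
\]
Then $\deg f_u\leqslant\delta$, $f_u(t,\varphi_u)=0$, and $f_u(0,y)=f(0,y)\neq0$.

\begin{lemma}\label{lem:slices}
The polynomial $f_u$ is irreducible over $E$ for all but at most $d^4Q^{n-2}$ tuples $u\in E^{n-1}$.
\end{lemma}

\begin{proof}
Let $T(u)$ be the matrix of the linear map
\[
h\longmapsto h(t,\varphi_u)\bmod t^{\delta^2}
\]
on polynomials $h(t,y)$ of degree $<\delta$, with respect to monomial bases. It has $\binom{\delta+1}{2}\leqslant d^2$ columns. Its entries are polynomials in $u$ of degree $<d^2$, since the coefficient of $t^k$ in $t^i\varphi(tu)^j$ has degree $\leqslant k$ in $u$.

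First take $u$ to be a tuple of indeterminates. Then $f_u$ is irreducible in $E[u,y,t,t^{-1}]$, being the image of $f(u,y)$ under the automorphism $u\mapsto tu$. It is not divisible by $t$, so it is irreducible in $E[u,t,y]$, and by Gauss's lemma in $E(u)[t,y]$. Its degree in $t,y$ is $\delta$. By Lemma~\ref{lem:bezout} with $K=E(u)$, every nonzero $h$ of degree $<\delta$ has order at most $\delta(\delta-1)<\delta^2$. Thus $T(u)$ is injective, so it has a nonzero maximal minor $W\in E[u]$, and $\deg W\leqslant d^4$.

Now take $u\in E^{n-1}$ with $W(u)\neq0$. By \eqref{eq:trivial}, this excludes at most $d^4Q^{n-2}$ tuples. Since $E[[t]]$ is a domain, some irreducible factor $h$ of $f_u$ satisfies $h(t,\varphi_u)=0$. As $T(u)$ is injective, $\deg h\geqslant\delta$. Hence $f_u$ is a scalar multiple of $h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
For each $t\in E\setminus\{0\}$, the map $(u,y)\mapsto(tu,y)$ permutes $E^n$. Bounding $N(f_u)$ by Lemma~\ref{lem:curve} when $f_u$ is irreducible, and by \eqref{eq:trivial} for the exceptional tuples in Lemma~\ref{lem:slices}, we obtain
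\begin{align*}
(Q-1)N(f)\leqslant\sum_{u\in E^{n-1}}N(f_u)
&\leqslant Q^{n-1}\cdot\tfrac54Q+d^4Q^{n-2}\cdot dQ\\
&=\left(\tfrac54Q+d^5\right)Q^{n-1}.
\end{align*}
By \eqref{eq:AB}, we have $Q\geqslant9d^6\geqslant12d^5+16$, and so $\frac54Q+d^5\leqslant\frac43(Q-1)$. Dividing by $Q-1$ finishes the proof.
\end{proof}

\section{Completion of the proof of Theorem~\ref{thm:main}}\label{sect:conclusion}

Only the case where $F$ is finite and $n,d\geqslant2$ remains. By Propositions~\ref{prop:cover} and~\ref{prop:count}, the number of bad points is less than
\[
\tfrac34Q\cdot\tfrac43Q^{n-1}=Q^n.
\]
Hence some $(a_1,\ldots,a_n)\in E^n$ is not bad, and the point $(1:a_1:\cdots:a_n)$ lies on no hypersurface of degree $d$ defined over $F$. \qed

\end{document}
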